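\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\gr}{gr}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{center}
{\Large {\bf Sharp bounds for the $C_2$-cofiniteness of parafermion vertex operator algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
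\end{center}

\begin{abstract}
It is shown that the largest weight occurring in the $C_2$-algebra of the parafermion vertex operator algebra $K(\g,k)$ is $\tau(\g)k+O(l)$ for every simple Lie algebra $\g$ of rank $l$ and every positive integer $k$. The implied constant is absolute, and $\tau(\g)$ is computed in all types. For fixed $\g$, the dimension of the $C_2$-algebra has order $k^{\dim\g-l}$. Outside types $B_l$ $(l\geq4)$, $D_4$, $F_4$ and $G_2$, the largest weight agrees exactly with that of the simple affine vertex operator algebra for all large $k$.
\end{abstract}

\section{Introduction}

The subject of this paper is a quantitative form of $C_2$-cofiniteness for the parafermion vertex operator algebra $K(\g,k)$, where $\g$ is a simple Lie algebra of rank $l$ and $k$ is a positive integer. For a vertex operator algebra $U$, write $R(U)=U/C_2(U)$ and let $d(U)$ be the supremum of the weights occurring in $R(U)$. Thus $U$ is $C_2$-cofinite exactly when $d(U)$ is finite. We prove that
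\begin{equation}\label{main}
\tau(\g)k-20\,l\ \leq\ d(K(\g,k))\ \leq\ \tau(\g)k+10^6\,l
\end{equation}
for all $\g$ and $k$, where $\tau(\g)$ is given by
\begin{equation}\label{table}
\begin{array}{c|cccccccc}
\g&A_l&B_l,\,D_l&C_l&E_6&E_7&E_8&F_4&G_2\\ \hline
\tau(\g)&l+1&\max(l,4)&2l&5&5&22/5&4&3
\end{array}
\end{equation}
So the coefficient of $k$ is optimal for each $\g$. The order of the error term is also optimal, since $K(A_l,1)=\C$. We show in addition that $\dim R(K(\g,k))$ has order $k^{\dim\g-l}$, and in most types we remove the error term for large $k$. For example, $d(K(sl_n,k))=nk$ and $d(K(sp_{2l},k))=2lk$ when $k$ is large enough.

Parafermion algebras come from the conformal field theories of \cite{ZF}, and $C_2$-cofiniteness was introduced in \cite{Z} to prove the modular invariance of trace functions. Dong and Wang found generators of $K(\g,k)$ in \cite{DW1}, and they deduced its $C_2$-cofiniteness from the regularity of the algebras $K(sl_2,k)$ in \cite{DW2}. Arakawa, Lam and Yamada \cite{ALY} removed this hypothesis, and rationality was later established in \cite{DR}. For $\g=sl_2$, the $C_2$-algebra is determined in \cite{ALY} and has dimension $k(k+1)/2$. In higher rank, the arguments of \cite{DW2} and \cite{ALY} work in a completion of $K(\g,k)$ and give no bound on the weights or the dimension of the $C_2$-algebra. We know of no earlier such bounds.

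Our method is to compare $K(\g,k)$ with the simple affine vertex operator algebra $\CL(k,0)$. The central point is that a vector of $K(\g,k)$ lying deep enough in Li's filtration \cite{L} of $\CL(k,0)$ belongs to $C_2(K(\g,k))$, and that the depth required is $O(l)$, independently of $k$. The proof uses differential equations for products of currents, together with auxiliary pairs of fields. Both devices appear in Riesen's work on finite group orbifolds \cite{R}, where the number of derivatives is bounded for a fixed number of fields. Here the group is a torus, and the bound must be independent of the number of fields. We obtain it by means of a retraction built from two-point functions.

It then remains to compute $d(\CL(k,0))$. The algebra $R(\CL(k,0))$ was studied in \cite{GG}, and its graded character is known in types $A$ and $C$ \cite{FFL}, \cite{FL}. In general we reduce the question to the order of vanishing of Weyl group invariants at a long root; see \cite{CHS} for a problem of this kind in rank four. Outside type $E_8$, the numbers that arise are known from the work of Panyushev, Premet and Yakimova \cite{PPY} on the minimal nilpotent orbit, and they match the indices of Wirthm\"uller's Jacobi forms \cite{W}. In type $E_8$ we use semi-invariants of binary forms, following an idea of Sakai \cite{Sa} for Jacobi forms.

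We do not determine $d(K(\g,k))$ at every level. In particular, we have not decided whether $d(K(sl_n,k))=nk$ for all $k\geq2$, and in types $B_l$ $(l\geq 4)$, $D_4$, $F_4$, $G_2$ we obtain no more than \eqref{main} for the largest weight. No effort has been made to reduce the constant $10^6$.

Here is the plan of the paper. Section 2 fixes notation and collects some facts on $C_2$-algebras. Section 3 proves the main theorem, using a result on $\CL(k,0)$ that is established type by type in Section 4. Section 5 studies the structure of $R(K(\g,k))$ for large $k$. Our reference for the basic theory of vertex operator algebras is \cite{LL}.

\section{The $C_2$-algebras of $K(\g,k)$ and $\CL(k,0)$}

Let $\h$ be a Cartan subalgebra of $\g$. We write $\Delta$, $Q$, $W$, $G$, $\theta$ and $h^\vee$ for the root system, root lattice, Weyl group, adjoint group, highest root and dual Coxeter number. The invariant form is normalized by $\<\theta,\theta\>=2$ and identifies $\h^*$ with $\h$. Choose root vectors with $\<x_\a,x_{-\a}\>=1$. A superscript $\h$ denotes the subspace annihilated by $\h$.

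Let $V=V(k,0)$ be the universal affine vertex operator algebra of level $k$, with currents $a(z)=\sum_n a(n)z^{-n-1}$ for $a\in\g$. Let $\CL=\CL(k,0)$ be its simple quotient and $M(k)$ the Heisenberg subalgebra generated by $\h$. The commutants of $M(k)$ in $V$ and in $\CL$ are denoted by $N$ and $K=K(\g,k)$.

Recall that $C_2(U)$ is spanned by the vectors $u_{-2}v$, and that $R(U)$ is a graded commutative algebra under the product $u_{-1}v$. The inclusion $K\subset\CL$ induces a homomorphism
$$\rho:R(K)\to R(\CL)^\h .$$
The next theorem collects facts from \cite{DW1}, \cite{GG} and \cite{ALY}, respectively.

\begin{thm}\label{known}
(1) $V^\h=N\otimes M(k)$ and $\CL^\h=K\otimes M(k)$, and $K$ is the image of $N$.

(2) $R(V)=S(\g)$, and $R(\CL)$ is the quotient of $S(\g)$ by the ideal generated by the elements $x^{k+1}$ with $x\in Gx_\theta$.

(3) Let $\g=sl_2$ with standard basis $e,h,f$, and put $y=h$, $z=ef$ in $S(\g)$. The image of $N$ in $S(\g)$ contains $g_2=y^2-2kz$ and $g_3=y^3-3kyz$. If $k\geq5$, it contains $y^iz^2$ for all $i\geq0$, and $\rho$ is injective.
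\end{thm}

By (1),
$$R(V^\h)=R(N)\otimes S(\h),\qquad R(\CL^\h)=R(K)\otimes S(\h).$$
For $\xi\in\h$, the operator $\xi(1)$ preserves $C_2(V^\h)$ and $C_2(\CL^\h)$. It acts on these two algebras as the derivation that kills the first factor and sends $h\in\h$ to $k\<\xi,h\>$.

\begin{lem}\label{lower}
We have $d(K)\geq d(\CL)-2l$. If $k\geq5$, the image of $\rho$ contains $c_0R(\CL)^\h$, where $c_0=\prod_\a(x_\a x_{-\a})^2$ and $\a$ runs over the simple roots.
\end{lem}

\begin{proof}
The algebra $R(\CL)^\h$ is a quotient of $R(K)\otimes S(\h)$, so it is generated over the image of $\rho$ by the simple coroots. Apply Theorem \ref{known}(3) to the copy of $sl_2$ attached to each simple root, whose level is at least $k$. Since $y^3-3g_2y+2g_3=0$, the $R(K)$-module $R(\CL)^\h$ is generated in weights at most $2l$. Each nonzero homogeneous piece of $R(\CL)$ contains a nonzero $\h$-invariant, because its weights lie in $Q$. This gives the inequality. The second assertion follows because $c_0$ times any monomial in the simple coroots is a product of elements $y^iz^2$.
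\end{proof}

We next recall Li's filtration \cite{L}. Let $F^eV$ be spanned by the monomials
$$a^1(-1-n_1)\cdots a^s(-1-n_s)\1,\qquad a^i\in\g,\quad n_i\geq0,\quad \textstyle\sum_i n_i\geq e .$$
We call $s$ the length of the monomial, so that $\sum n_i$ is its weight minus its length. The graded algebra $\CP=\gr V$ is the polynomial algebra $S(\g\otimes t^{-1}\C[t^{-1}])$, on which translation induces the derivation $\partial a(-n)=na(-n-1)$. We give $\CL$, $V^\h$, $\CL^\h$, $R(V^\h)$ and $R(\CL^\h)$ the induced filtrations. Note that $F^1\CL=C_2(\CL)$.

\begin{lem}\label{li}
If $n>d(\CL)+2e$, then $\CL_n\subset F^{e+1}\CL$.
\end{lem}

\begin{proof}
The space $\gr^j\CL$ is a module over $\gr^0\CL=R(\CL)$. It is generated by the monomials with $\sum n_i=j$ and all $n_i\geq1$, and these have weight at most $2j$. Hence $\gr^j\CL$ vanishes in weight $n$ for all $j\leq e$.
\end{proof}

\section{Effective $C_2$-cofiniteness of $K(\g,k)$}

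From now on $\tau=\tau(\g)$ is the number in \eqref{table}. The following is our main theorem.

\begin{thm}\label{t1}
For every simple Lie algebra $\g$ of rank $l$ and every positive integer $k$,
$$\tau k-20\,l\ \leq\ d(K(\g,k))\ \leq\ \tau k+10^6\,l .$$
\end{thm}

Since $l\leq2\tau$, we obtain

\begin{cor}
The ratio $d(K(\g,k))/\tau(\g)k$ tends to $1$ as $k\to\infty$, uniformly in $\g$.
\end{cor}

The main step is the following proposition. Set $e_0=5\cdot10^5\,l$.

\begin{prop}\label{key}
If $e>e_0$, then $R(K)\cap F^eR(\CL^\h)=0$.
\end{prop}

We begin with some combinatorics. A sequence $\ba=(\a_1,\dots,\a_s)$ of roots is \emph{neutral} if its sum is zero. A subset $I\subset\{1,\dots,s\}$ is neutral if the subsequence $\ba_I$ is. A nonempty neutral sequence is \emph{minimal} if it has no nonempty proper neutral subsequence. Two roots \emph{interact} if their sum lies in $\Delta\cup\{0\}$.

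\begin{lem}\label{comb}
(1) $Q$ has a basis of roots $\b_1,\dots,\b_l$ such that every root $\sum n_j\b_j$ satisfies $\sum|n_j|\leq29$.

(2) A root interacts with at most $241$ terms of a minimal neutral sequence.

(3) For a neutral sequence of length $s$, the indicator vectors of the neutral subsets span a subspace $\Lambda\subset\C^s$ of codimension at most $30l$.
\end{lem}

\begin{proof}
(1) In the exceptional types take the simple roots. In type $B_l$ take $\e_1,\dots,\e_l$. In the other classical types take the roots $\e_1-\e_j$, together with $2\e_1$ for $C_l$ and $\e_1+\e_2$ for $D_l$.

For (2) and (3), let $\Pi$ be the set of weights of the adjoint module if $\g$ is exceptional, and of the natural module otherwise. We claim that a minimal neutral sequence can be ordered as $v_1-v_0,\dots,v_s-v_{s-1}$, with $v_s=v_0$ and with $v_1,\dots,v_s$ distinct elements of $\Pi$.

Write one term as $v_1-v_0$, taking $v_0=0$ in the exceptional types. Suppose that we have reached $v_i\neq v_0$. The unused terms have sum $v_0-v_i$. If $v_i\neq0$, then $\<v_0-v_i,v_i\><0$. So some unused term $\a$ has $\<\a,v_i\><0$, and $v_{i+1}=v_i+\a$ lies in $\Pi$. If $v_i=0$, then $\g$ has type $B_l$ and the unused terms have sum $\pm\e_a$. One of them is then short, and we take it as $v_{i+1}$. The walk must eventually return to $v_0$, and minimality gives the claim.

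In the exceptional types, (2) follows from $s\leq|\Pi|\leq241$. In the classical types, each $\e_a$ occurs in at most four terms, and in type $B_l$ at most two terms are short. Two interacting roots either involve a common $\e_a$ or are both short roots of $B_l$. So (2) holds with $8$ in place of $241$.

By the claim, the terms of any neutral sequence are the edges of a directed graph on $\Pi$ that is an edge-disjoint union of directed cycles. Every directed cycle of this graph is a neutral subset. An integral vector in the kernel of the boundary map $\C^s\to\C^\Pi$ becomes nonnegative after adding a multiple of $(1,\dots,1)$, and it is then a sum of directed cycles. Hence $\Lambda$ contains this kernel, whose codimension is at most $|\Pi|-1\leq30l$.
\end{proof}

Put $A=R(N)$ and $R=R(V^\h)=A\otimes S(\h)$. For a neutral sequence $\ba$, let $D_\ba$ be the product of $(z_i-z_j)^2$ over all interacting pairs $i<j$. By locality,
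$$X_\ba(z)=D_\ba(z)\,x_{\a_1}(z_1)\cdots x_{\a_s}(z_s)\1$$
lies in $V^\h[[z_1,\dots,z_s]]$. Let $P_\ba\in R[[z_1,\dots,z_s]]$ be its image. For a subset $I$ with complement $I'$, set $\partial_I=\sum_{i\in I}\partial_{z_i}$, and let $\nu(I)$ be the number of interacting pairs in $I\times I'$. The next lemma is the analogue of the partial translation equations of \cite[Section 3]{R}.

\begin{lem}\label{cluster}
If $I$ is neutral and $\nu=\nu(I)$, then
$$\partial_I^{2\nu}P_\ba=(2\nu)!\,P_{\ba_I}P_{\ba_{I'}},\qquad \partial_I^{2\nu+1}P_\ba=0 .$$
\end{lem}

\begin{proof}
Associativity gives
$$e^{t\partial_I}X_\ba(z)=\prod(t+z_i-z_j)^2\cdot Y(X_{\ba_I}(z_I),t)X_{\ba_{I'}}(z_{I'}),$$
where the product runs over the interacting pairs in $I\times I'$. For $u,v\in V^\h$, the image of $Y(u,t)v$ lies in $uv+t^{-1}R[t^{-1}]$. Now compare the coefficients of $t^{2\nu}$ and $t^{2\nu+1}$.
\end{proof}

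Suppose that $\ba$ is partitioned into neutral subsequences $\ba^1,\dots,\ba^p$. Repeated use of the lemma gives an operator $\mathcal D$, a scalar multiple of a product of operators $\partial_I$ with $I$ neutral, such that
\begin{equation}\label{split}
\mathcal DP_\ba=P_{\ba^1}\cdots P_{\ba^p},\qquad \mathcal DD_\ba=D_{\ba^1}\cdots D_{\ba^p}.
\end{equation}
Since operators with constant coefficients commute, every neutral subset $I$ satisfies
\begin{equation}\label{prod}
\partial_I^{2\nu(I)+1}\bigl(P_{\ba^1}\cdots P_{\ba^p}\bigr)=0,
\end{equation}
whether or not it is compatible with the partition.

Let $\bar P_\ba$ be the image of $P_\ba$ under the homomorphism $R\to A$ that kills $\h$. These series also satisfy Lemma \ref{cluster} and \eqref{prod}. Set $\eta(z)=\sum_i z_i\a_i$. From $[\xi(1),x_\a(z)]=\<\xi,\a\>zx_\a(z)$ we get $\xi(1)P_\ba=\<\xi,\eta(z)\>P_\ba$, and therefore
\begin{equation}\label{factor}
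P_\ba(z)=\bar P_\ba(z)\exp(\eta(z)/k).
\end{equation}
For a root $\b$, translation invariance gives $\bar P_{(\b,-\b)}(u,w)=kq_\b(u-w)$ with $q_\b\in A[[u]]$. We have $q_\b(0)=1$ and $q_{-\b}(u)=q_\b(-u)$. Applying \eqref{prod} to $(\b,-\b,\b,-\b)$ and $I=\{1,4\}$ yields
\begin{equation}\label{five}
(\partial_u-\partial_v)^5q_\b(u)q_\b(v)=0 .
\end{equation}

We now define the retraction. With $\b_1,\dots,\b_l$ as in Lemma \ref{comb}, let $\sigma:R\to A$ be the $A$-linear map determined by the generating series
$$\sigma\Bigl(\exp\bigl(-\textstyle\sum_jt_j\b_j/k\bigr)\Bigr)=\prod_{j}q_{\b_j}(t_j).$$
It preserves weights and is the identity on $A$. Hence
$$\n=\{r\in R\mid\sigma(rR)=0\}$$
is a graded ideal of $R$.

\begin{lem}\label{degree}
If $\ba$ is minimal, then modulo $\n$ the series $P_\ba$ is a polynomial of degree at most $M=16400$ in each variable.
\end{lem}

\begin{proof}
Write $\eta(z)=\sum_j\eta_j(z)\b_j$, fix $i$, and let $\a_i=\sum_jn_j\b_j$. By \eqref{factor},
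$$\sigma\Bigl(P_\ba(z)\exp\bigl(-\textstyle\sum_jt_j\b_j/k\bigr)\Bigr)=\bar P_\ba(z)\prod_jq_{\b_j}(t_j-\eta_j(z)).$$
So it is enough to prove that
\begin{equation}\label{goal}
\Bigl(\partial_{z_i}-\sum_jn_j\partial_{u_j}\Bigr)^{M+1}\bar P_\ba(z)\prod_jq_{\b_j}(u_j)=0 .
\end{equation}
We may omit the factors with $n_j=0$. Changing the signs of $\b_j$ and $u_j$ together does not affect \eqref{goal}, so we may assume that all remaining $n_j$ are negative. Put $r=\sum|n_j|\leq29$.

Append $|n_j|$ copies of the pair $(\b_j,-\b_j)$ to $\ba$ for each $j$, with variables $(u_{jp},w_{jp})$. The position $i$ and the positions of the $u_{jp}$ form a neutral subset $I$. By Lemma \ref{comb}(2),
$$\nu(I)\leq(r+1)(241+r)\leq8100 .$$
Apply \eqref{prod} and set all $w_{jp}=0$. We find that the $16201$st power of $\partial_{z_i}+\sum_{j,p}\partial_{u_{jp}}$ kills
$$\bar P_\ba(z)\prod_{j,p}q_{\b_j}(u_{jp}).$$
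By \eqref{five}, so does the fifth power of each $\partial_{u_{j1}}-\partial_{u_{jp}}$. The sum of all these commuting operators is $\partial_{z_i}-\sum_jn_j\partial_{u_{j1}}$, and its $(16201+4r)$th power therefore kills the series. Setting $u_{jp}=0$ for $p>1$ gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The map $\sigma$ induces an $R(K)$-linear map $R(\CL^\h)\to R(K)$ that is the identity on $R(K)$. It thus suffices to show that $F^eR\subset\n$ for $e>e_0$. We prove by induction on $s$ that every monomial of $V^\h$ in the modes of $\h$ and of the $x_\a$, of length $s$ and weight $n>s+e_0$, vanishes in $R/\n$. There is no such monomial for $s=0$.

By induction, the order of the factors does not matter. If a factor $h(-j)$ with $h\in\h$ occurs, move it to the left. For $j\geq2$ the monomial lies in $C_2(V^\h)$. For $j=1$ its class is $h$ times the class of a monomial of length $s-1$ and weight $n-1$, which vanishes by induction.

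The remaining monomials are the coefficients of the polynomials
$$f(z)=\sum_{n_1+\cdots+n_s=n-s}x_{\a_1}(-1-n_1)\cdots x_{\a_s}(-1-n_s)\1\ z_1^{n_1}\cdots z_s^{n_s},$$
where $\ba$ is neutral, the $n_i$ are nonnegative, and the coefficients are taken in $R/\n$. A product of $s$ modes applied to $\1$ is a combination of shorter monomials whenever one of the modes is nonnegative. So, by induction, the weight $n$ part of $P_\ba$ modulo $\n$ is $D_\ba f$.

For a neutral subset $I$, the polynomial $e^{t\partial_I}D_\ba$ has degree exactly $2\nu(I)$ in $t$. Lemma \ref{cluster} then forces $\partial_If=0$. Thus $f$ is a polynomial function on $\C^s/\Lambda$.

Partition $\ba$ into minimal neutral sequences $\ba^1,\dots,\ba^p$. By \eqref{split}, the weight $n$ part of $P_{\ba^1}\cdots P_{\ba^p}$ modulo $\n$ is $D_{\ba^1}\cdots D_{\ba^p}f$. So Lemma \ref{degree} shows that $f$ has degree at most $M$ in each variable. By Lemma \ref{comb}(3), at most $30l$ coordinate vectors suffice to span $\C^s/\Lambda$. The total degree of $f$ is therefore at most $30lM\leq e_0$. But $f$ is homogeneous of degree $n-s>e_0$, so $f=0$.
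\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Lemmas \ref{lower} and \ref{li}, together with Proposition \ref{key}, give
$$d(\CL)-2l\leq d(K)\leq d(\CL)+2e_0 .$$
Corollary \ref{affine} below, whose proof is independent of this section, gives $\tau(k-9)\leq d(\CL)\leq\tau k$. Since $\tau\leq2l$, the theorem follows.
\end{proof}

\section{The largest weight of $R(\CL(k,0))$}

Let $b\in S(\g)$ act on $\C[\g]$ as a differential operator $b(\partial)$ with constant coefficients. This identifies $\C[\g]$ with the graded dual of $S(\g)$. For $0\neq\varphi\in\C[\g]$, define the \emph{level} $\lev\varphi$ to be the largest degree in $t$ of $\varphi(y+tx)$ for $y\in\g$ and $x\in Gx_\theta$. By Theorem \ref{known}(2), the graded dual $R(\CL)^*$ consists of the polynomials of level at most $k$. The level is $G$-invariant, and it is additive on products because $\g\times Gx_\theta$ is irreducible. Polynomials on $\g$ and $\h$ are taken to be homogeneous in this section.

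\begin{thm}\label{slope}
(1) We have $\deg\varphi\leq\tau\lev\varphi$ for all $\varphi\neq0$. Equality holds for some $G$-invariant $\Phi$ with $1\leq\lev\Phi\leq10$.

(2) Suppose that $\g$ is not of type $B_l$ $(l\geq4)$, $D_4$, $F_4$ or $G_2$. Then $\Phi$ can be chosen irreducible, and such that for some $\tau'<\tau$ we have $\deg\varphi\leq\tau'\lev\varphi$ whenever $\Phi$ does not divide $\varphi$. The level of $\Phi$ is $2$ for $E_7$, $10$ for $E_8$, and $1$ otherwise.
\end{thm}

Taking powers of $\Phi$, we obtain

\begin{cor}\label{affine}
We have $\tau(k-9)\leq d(\CL)\leq\tau k$, and $d(\CL)=\tau k$ if $\lev\Phi$ divides $k$.
\end{cor}

The next two lemmas reduce the theorem to a question on $\C[\h]^W$, which we identify with $\C[\g]^G$.

\begin{lem}\label{restrict}
The degree of $\varphi|_\h$ in the direction of a long root is at most $2\lev\varphi$. Equality holds if $\varphi$ is $G$-invariant.
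\end{lem}

\begin{proof}
A long root, viewed as an element of $\h$, is the sum of two nilpotent elements of the corresponding $sl_2$. Both lie in $Gx_\theta$, which gives the inequality.

Now let $\varphi$ be invariant of level $m$, and write $\varphi(y+tx_\theta)=t^m\psi(y)+\cdots$ with $\psi\neq0$. Let $\g=\bigoplus_{i=-2}^2\g_i$ be the grading by $\mathrm{ad}\,\theta$. We have $\g_0=\C\theta\oplus\g^\natural$, where $\g^\natural$ is the centralizer of $x_{\pm\theta}$ and has Cartan subalgebra $\theta^\perp$.

The polynomial $\psi$ is invariant under the stabilizer of $x_\theta$. It is also invariant under translations by $[\g,x_\theta]=\C\theta+\g_1+\g_2$. This follows by taking the coefficient of $t^{m+1}$ in $d\varphi_{y+tx_\theta}([a,y+tx_\theta])=0$. Acting by $\exp\g_1$ removes the $\g_{-1}$-component of a generic $y$, and a generic element of $\g^\natural$ is conjugate into $\theta^\perp$. Hence $\psi(cx_{-\theta}+y')\neq0$ for some $c\neq0$ and $y'\in\theta^\perp$. Since
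$$\varphi(cx_{-\theta}+y'+tx_\theta)=\varphi(y'+\sqrt{ct}\,\theta),$$
the degree of $\varphi|_\h$ in the direction $\theta$ is at least $2m$.
\end{proof}

\begin{lem}\label{norm}
(1) If $\deg\varphi\leq\tau\lev\varphi$ for all invariant $\varphi$, then this holds for all $\varphi$.

(2) Let $\Phi$ be irreducible in $\C[\h]^W$ and not a scalar multiple of a product of roots. Then $\Phi$ is irreducible in $\C[\g]$. If $\deg\varphi\leq\tau'\lev\varphi$ for all invariant $\varphi$ not divisible by $\Phi$, then this holds for all $\varphi$ not divisible by $\Phi$.
\end{lem}

\begin{proof}
For generic $g\in G$, the polynomial $p(\xi)=\prod_{w\in W}\varphi(gw\xi)$ is a nonzero element of $\C[\h]^W$. It has degree $|W|\deg\varphi$, and level at most $|W|\lev\varphi$ by Lemma \ref{restrict}. This proves (1).

In (2), $\Phi$ is irreducible in $\C[\g]$ because $G$ is connected and has no nontrivial characters. It does not divide the discriminant, so semisimple elements are dense in its zero set. If $\Phi\nmid\varphi$, there is therefore $\xi\in\h$ with $\Phi(\xi)=0$ and $\varphi|_{G\xi}\neq0$. For generic $g$ we then have $p(\xi)\neq0$, so $\Phi\nmid p$.
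\end{proof}

For a rational function $p$ on $\h$, let $\deg_tp$ be the degree in $t$ of $p(y+t\theta)$ for generic $y\in\theta^\perp$. Thus $\deg_tp=2\lev p$ on $\C[\h]^W$.

\begin{lem}\label{jac}
Let $p_1,\dots,p_l$ be rational functions on $\h$ with $\deg_tp_i\leq2m_i$. Suppose that their Jacobian $J$ satisfies $\deg_tJ=2\sum m_i-1$. Then $\deg_t$ of a Laurent polynomial in the $p_i$ is twice its degree for the weights $m_i$.
\end{lem}

\begin{proof}
Expand $p_i=c_i(y)t^{2m_i}+\cdots$ in decreasing powers of $t$. The term of $J$ of degree $2\sum m_i-1$ is the Jacobian of the functions $c_i(y)t^{2m_i}$. It is nonzero, so these functions are algebraically independent, and no cancellation can occur among leading terms.
\end{proof}

The Jacobian of a system of basic invariants is a multiple of $\prod_{\a>0}\a$, for which $\deg_t=2h^\vee-3$. So Lemma \ref{jac} applies to basic invariants of levels at most $m_i$ whenever $\sum m_i=h^\vee-1$. In that case the largest ratio $\deg/\lev$ on $\C[\h]^W$ is attained at a basic invariant. If only one basic invariant $\Phi$ attains it, then the second largest ratio among the basic invariants bounds every invariant not divisible by $\Phi$.

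We now prove Theorem \ref{slope} case by case. In the simply laced types of rank at least $2$, the invariant $\Phi$ below has degree less than $|\Delta|$. It is therefore not a product of roots, and Lemma \ref{norm} applies.

\subsection{$A_l$ and $D_l$}
Let $\mathsf e_j$ be the elementary symmetric functions. For $A_l$ with $l\geq2$, the basic invariants $\mathsf e_2,\dots,\mathsf e_{l+1}$ have level at most $1$, and $h^\vee-1=l$. So $\tau=l+1$ and $\Phi=\mathsf e_{l+1}$. Type $A_1$ is treated below as $C_1$.

For $D_l$ with $l\geq4$, evaluate the $\mathsf e_j$ at $\e_1^2,\dots,\e_l^2$. The invariants $\mathsf e_1$, $\mathsf e_1^2-4\mathsf e_2$ and $\Phi=\e_1\cdots\e_l$ have level at most $1$, while $\mathsf e_3,\dots,\mathsf e_{l-1}$ have level at most $2$. These bounds add up to $2l-3=h^\vee-1$. So $\tau=l$, and for $l\geq5$ no other basic invariant has ratio $l$.

\subsection{$B_l$, $C_l$, $F_4$ and $G_2$}
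The long roots of $B_l$ $(l\geq3)$, $F_4$ and $G_2$ form root systems of types $D_l$, $D_4$ and $A_2$, where $D_3=A_3$. Let $W_0$ be their Weyl group. The upper bound follows from the previous subsection, since $\C[\h]^W\subset\C[\h]^{W_0}$. The product of the $W/W_0$-translates of the extremal $W_0$-invariant attains the bound and has level at most $6$. For $B_3$, the extremal $W_0$-invariant is a multiple of $\prod(\e_1\pm\e_2\pm\e_3)$. It is already $W$-invariant, and Lemma \ref{norm}(2) applies to it.

For $C_l$, identify $\g$ with $S^2\C^{2l}$, so that $Gx_\theta$ consists of the nonzero squares. If $\varphi$ is nonzero at $v_1^2+\cdots+v_r^2$, then $\varphi(\sum t_iv_i^2)$ is nonzero and has degree at most $\lev\varphi$ in each $t_i$. Hence $\deg\varphi\leq r\lev\varphi$. We can always take $r=2l$. We can take $r=2l-1$ if $\varphi$ is not divisible by the determinant $\Phi$, which is irreducible of degree $2l$ and level $1$.

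\subsection{$E_6$, $E_7$ and $E_8$}
We use the following theorem of Brieskorn and Slodowy \cite{Sl}. For simply laced $\g$, the base of the quasi-homogeneous semiuniversal deformation of the simple surface singularity of the same type is $\h/W$. If the equation is given weight $h^\vee$, the parameters are basic invariants whose degrees are their weights. The singular points of the fiber over $\xi\in\h$ correspond, with their types, to the irreducible components of $\Delta\cap\xi^\perp$.

We take the deformations
\begin{align*}
E_6:\quad&y^2+[x^3+yv^2+p_2xy]+p_5xv+p_6y+p_8x+p_9v+p_{12},\\
E_7:\quad&x^3+[y^2+xv^3+p_2x^2v]+p_6x^2+p_8xv+p_{10}v^2+p_{12}x+p_{14}v+p_{18},\\
E_8:\quad&y^2+x^3+x\,a(v)+b(v),
\end{align*}
where
$$a(v)=a_1v^3+a_2v^2+a_3v+a_4,\qquad b(v)=v^5+b_3v^3+b_4v^2+b_5v+b_6 .$$
Here $\deg p_j=j$, $\deg a_i=6i-4$ and $\deg b_j=6j-6$. In type $E_8$ put $p_2=a_1$. Where $a_1\neq0$, translating $v$ by $-a_2/3a_1$ brings the equation to the form
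$$v^5+[y^2+x^3+p_2xv^3]+\tilde a_3xv+\tilde a_4x+\tilde b_2v^4+\tilde b_3v^3+\cdots+\tilde b_6 .$$

Restrict each family to $Z=\{p_2=1\}$. The bracket becomes a simple singularity $F_0$ of type $A_5$, $D_6$ or $E_7$, respectively. The remaining parameters are the coefficients of a monomial basis of its Milnor algebra. The table lists the weights of $v,x,y$ for $F_0$, the resulting weights $\mu$ of these parameters, and the numbers $m=(\deg-\mu)/2$.
$$
\begin{array}{c|c|c|c|c}
&v,x,y&\text{parameters}&\mu&m\\ \hline
E_6&1,2,4&p_5,\dots,p_{12}&3,2,4,5,6&1,2,2,2,3\\
E_7&2,4,5&p_6,\dots,p_{18}&2,4,6,6,8,10&2,2,2,3,3,4\\
E_8&4,6,9&\tilde a_3,\tilde a_4,\tilde b_2,\dots,\tilde b_6&8,12,2,6,10,14,18&3,4,2,3,4,5,6
\end{array}
$$

\begin{lem}
Each parameter in the table vanishes to order at least $\mu$ at $\theta$, and hence has $\deg_t\leq2m$.
\end{lem}

\begin{proof}
The term before the bracket has higher weight than $F_0$. Let $F^0$ be the equation without this term, so that $F^0$ is the quasi-homogeneous semiuniversal deformation of $F_0$. By the graded Nakayama lemma, every quasi-homogeneous polynomial is congruent, modulo the derivatives of $F^0$ in $v,x,y$, to a combination of the basis monomials with coefficients polynomial in the parameters. Terms of higher weight can therefore be removed one weight at a time. This identifies our family formally with $F^0$, by a change of coordinates on $Z$ that adds to each parameter only terms of higher weight.

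In particular, the fiber over the origin of $Z$ has a singular point of type $A_5$, $D_6$ or $E_7$. Up to conjugacy, the only Levi subsystem of that type is $\Delta\cap\theta^\perp$, and it has rank $l-1$. So the origin of $Z$ is the image of a nonzero multiple of $\theta$, and its fiber has no other singular point.

Let $H$ be the formal germ of $\{p_2=1\}\subset\h$ at this multiple of $\theta$. Let $H'$ be the formal germ at $0$ of the Cartan subalgebra attached to $F_0$. Both are smooth Galois covers of the germ of $Z$, branched exactly along the discriminant with ramification index $2$. By Abhyankar's lemma and purity of the branch locus, the normalization of a component of $H\times_ZH'$ is \'etale over both. Hence $H\cong H'$ over $Z$.

On $H'$ the new coordinate of weight $\mu$ is homogeneous of degree $\mu$. So the corresponding old parameter vanishes to order at least $\mu$ on $H$. By homogeneity, it does so on $\h$ at $\theta$. The last assertion follows from $p(y+t\theta)=t^{\deg p}p(\theta+y/t)$.
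\end{proof}

Give $p_2$ the value $m=1$. For $E_6$ and $E_7$ the numbers $m$ add up to $11$ and $17$, which is $h^\vee-1$. So $\tau=5$ in both cases, and the only basic invariant attaining this ratio is $\Phi=p_5$, respectively $\Phi=p_{10}$.

For $E_8$ the numbers $m$ add up to $28$. The Jacobian of $a_1,\tilde a_3,\tilde a_4,\tilde b_2,\dots,\tilde b_6$ is a nonzero multiple of $a_1^{-1}\prod_{\a>0}\a$, for which $\deg_t=55$. So Lemma \ref{jac} applies to these eight functions. The discriminant of the cubic $a(v)$,
$$\Phi=-4a_1\tilde a_3^3-27a_1^2\tilde a_4^2,$$
is irreducible in $\C[\h]^W$ and has degree $44$ and level $10$.

Let $p\in\C[\h]^W$. Allow a term $b_2v^4$ in $b(v)$, and extend $p$ to a polynomial in the coefficients of $a(v)$ and $b(v)$ that is invariant under translation of $v$. Give $a_i$ the \emph{index} $i$ and $b_j$ the index $j$. All terms of $\tilde a_i$ and $\tilde b_j$ have index at most $i$ and $j$, respectively. By Lemma \ref{jac}, all terms of the extended polynomial therefore have index at most $\lev p$.

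Take a nonzero component of it that is homogeneous of degree $r$ in the $a_i$. Let $s$ be its degree in the $b_j$, and homogenize it with a leading coefficient $b_1$. The result is a joint semi-invariant of a binary cubic and a binary quintic, of bidegree $(r,s)$. Its weight $w$, for which $a_i$ and $b_j$ count $i-1$ and $j-1$, satisfies
$$\deg p=2r+6w,\qquad r+s+w\leq\lev p .$$
The order $3r+5s-2w$ of a semi-invariant is nonnegative, being a highest weight for $sl_2$. Hence
$$22(r+s+w)-5(2r+6w)=4(3r+5s-2w)+2s\geq0,$$
which gives $\tau=22/5$.

Equality holds here only for invariants of the cubic alone, that is, for scalar multiples of powers of $\Phi$. The algebra of joint semi-invariants is finitely generated. So it is generated by $\Phi$ and finitely many elements with $(2r+6w)/(r+s+w)\leq\tau'$, for some $\tau'<22/5$. If $\Phi\nmid p$, choose a component not divisible by $\Phi$. Its expression in these generators contains a monomial without $\Phi$, and so $\deg p\leq\tau'\lev p$. This completes the proof of Theorem \ref{slope}.

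\section{The structure of $R(K(\g,k))$ for large $k$}

In this section $\g$ is fixed, and implied constants may depend on $\g$. We prove two theorems on the map $\rho:R(K)\to R(\CL)^\h$.

\begin{thm}\label{t2}
The kernel and cokernel of $\rho$ have dimension $O(k^{|\Delta|-1})$. Moreover, $\dim R(K(\g,k))$ lies between two positive constant multiples of $k^{|\Delta|}$.
\end{thm}

\begin{thm}\label{t3}
Suppose that $\g$ is not of type $B_l$ $(l\geq4)$, $D_4$, $F_4$ or $G_2$, and fix $j\geq0$. For all sufficiently large $k$, the map $\rho$ is bijective in every weight $n\geq\tau k-j$. In particular, $d(K(\g,k))=d(\CL(k,0))$ for all sufficiently large $k$.
\end{thm}

\begin{cor}
Let $k$ be sufficiently large. Then $d(K(\g,k))=\tau k$ in types $A_l$, $B_3$, $C_l$, $D_l$ $(l\geq5)$ and $E_6$. In type $E_7$, it equals $5k$ for even $k$ and $5k-1$ for odd $k$. In type $E_8$, it equals $22k/5$ when $10$ divides $k$.
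\end{cor}

\begin{proof}
By Corollary \ref{affine}, only $E_7$ with $k$ odd remains. The polynomial $p_{14}p_{10}^{(k-3)/2}$ has level $k$ and degree $5k-1$. A polynomial of degree $5k$ and level at most $k$ would be a scalar multiple of a power of $p_{10}$ by Theorem \ref{slope}(2), which is impossible.
\end{proof}

We first describe the kernel of $\rho$ by means of modules that do not depend on $k$. Put $B=S(\g)^\h$, $\bar B=R(\CL)^\h$ and
$$E=\CP^\h/(\partial\CP^\h)\CP^\h=\bigoplus_{e\geq0}E^e ,$$
where $e$ is the degree for Li's filtration. Each $E^e$ is a finitely generated $B$-module. Define an algebra homomorphism $\pi:\CP\to S(\g)\otimes\C[\h]$ by
$$\pi(a(-1-n))(\xi)=(\mathrm{ad}\,\xi)^na/n!\qquad(a\in\g,\ \xi\in\h).$$
Since $\pi(\partial u)(\xi)=(\mathrm{ad}\,\xi)\pi(u)(\xi)$, it induces $B$-linear maps $\pi^e:E^e\to B\otimes\C[\h]_e$. They preserve weights if $\C[\h]_e$ is given weight $e$. Let $Z^e$ be the kernel of the induced map
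$$\bar\pi^e:E^e\otimes_B\bar B\to\bar B\otimes\C[\h]_e .$$

\begin{lem}\label{kernel}
As a graded vector space, $\ker\rho$ is isomorphic to a subquotient of $\bigoplus_{1\leq e\leq e_0}Z^e$.
\end{lem}

\begin{proof}
There is a natural surjection $E^e\otimes_B\bar B\to\gr^eR(\CL^\h)$, because $(\partial u)v$ is the symbol of $u_{-2}v$. The operator $\xi(1)$ maps $F^eV$ to $F^{e-1}V$. On $\CP$ it induces the derivation that kills $a(-1)$ and sends $a(-1-n)$ to $[\xi,a](-n)$ for $n\geq1$. So $\bar\pi^e$ is the composite of this surjection with the map
$$\gr^eR(\CL^\h)\to\bar B\otimes\C[\h]_e,\qquad u\mapsto\bigl(\xi\mapsto\xi(1)^eu/e!\bigr).$$
For $e\geq1$ the latter map kills $R(K)\cap F^eR(\CL^\h)$, since $\xi(1)R(K)=0$. This intersection equals $\ker\rho$ for $e=1$, and it is zero for $e>e_0$ by Proposition \ref{key}.
\end{proof}

Every subset of $\Delta$ that generates $Q$ as a monoid is the support of an $\h$-invariant monomial in the root vectors. Choose one such monomial for each such subset, and call them $c_1,\dots,c_r$.

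\begin{lem}\label{local}
After replacing the $c_i$ by suitable powers, all of the same degree $\delta$, there are homogeneous $B$-linear maps $\lambda_i^e:B\otimes\C[\h]_e\to E^e$ for $e\leq e_0$ such that $\lambda^e_i\pi^e=c_i$ and $\pi^e\lambda^e_i=c_i$.
\end{lem}

\begin{proof}
The modules are finitely generated, so it suffices to show that $\pi^e$ becomes an isomorphism after inverting $c=c_i$. There are invertible Laurent monomials $u_1,\dots,u_l$ in $S(\g)[c^{-1}]$ whose $\h$-weights $\gamma_1,\dots,\gamma_l$ form a basis of $Q$. Then
$$S(\g)[c^{-1}]=B[c^{-1}][u_1^{\pm1},\dots,u_l^{\pm1}],$$
and $\CP[c^{-1}]$ is the free differential algebra on this ring. Its $\h$-invariant part is the free differential algebra on $B[c^{-1}][y_1,\dots,y_l]$, where $y_j=u_j^{-1}\partial u_j$. Hence $E[c^{-1}]=B[c^{-1}][y_1,\dots,y_l]$. Finally, $\pi(y_j)(\xi)=\<\gamma_j,\xi\>$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
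The algebra $B$ is a finitely generated graded domain of Krull dimension $|\Delta|$. Its quotient $\bar B$ agrees with $B$ in weights at most $k$ and vanishes above weight $\tau k$. So $\dim\bar B$ has order $k^{|\Delta|}$, while $\dim\bar B/c\bar B=O(k^{|\Delta|-1})$ for each fixed nonzero homogeneous $c\in B$. Lemma \ref{lower} now bounds the cokernel of $\rho$.

By Lemma \ref{local}, $Z^e$ lies in the kernel of multiplication by $c_1$ on the finite dimensional space $E^e\otimes_B\bar B$. This kernel has the same dimension as the cokernel of $c_1$, which is $O(\dim\bar B/c_1\bar B)$. Lemma \ref{kernel} then bounds $\ker\rho$, and the estimate for $\dim R(K)$ follows.
\end{proof}

For the rest of the section, let $\g$ be as in Theorem \ref{t3}. Take $\Phi$ and $\tau'$ from Theorem \ref{slope}(2), and put $m=\lev\Phi$. For a monomial $c=\prod x_\a$, set $\hat c=\prod\partial_{x_\a}\Phi$. Each $\partial_{x_\a}\Phi$ is nonzero, since $\{x\mid\partial_x\Phi=0\}$ is a proper ideal of $\g$. Its level is exactly $m$, since its degree $\tau m-1$ exceeds $\tau(m-1)$.

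\begin{lem}\label{coprime}
If $l\geq2$, then $\hat c_1,\dots,\hat c_r$ have no common irreducible factor other than possibly $\Phi$.
\end{lem}

\begin{proof}
Identify $S(\g)$ with $\C[\g]$ by the invariant form. Then $\hat c_i=c_i\circ\nabla$, where $\nabla:\g\to\g$ is the gradient of $\Phi$. If all $c_i$ vanish at $y$, then the roots occurring in $y$ do not generate $Q$ as a monoid. So $y$ lies in one of the finitely many proper subalgebras containing $\h$. Suppose that $\nabla$ maps an irreducible hypersurface $Y$ into such a subalgebra $\q$.

If $Y$ is $G$-stable, then $\nabla(Y)$ spans a proper ideal of $\g$ and hence is zero. By Euler's identity, $\Phi$ vanishes on $Y$.

Otherwise $GY$ is dense in $\g$. The set of $x$ for which $\nabla(x)$ is regular semisimple is open and $G$-stable. It is nonempty, because $\nabla(\h)\subset\h$ and $W$-invariance gives $\partial_\a(\Phi|_\h)\neq0$ for every root $\a$. So it contains a generic point $x$ of $Y$. As $\q$ has rank $l$, it contains the centralizer of its regular semisimple element $\nabla(x)$, and this centralizer contains $x$. Thus $Y\subset\q$. This is impossible, since $\q$ has codimension at least $2$ when $l\geq2$.
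\end{proof}

\begin{lem}\label{top}
Fix $j\geq0$ and an $\h$-invariant monomial $c$ in the root vectors. The following hold for all sufficiently large $k$ and all $n\geq\tau k-j$.

(1) $\bar B_n\subset c\bar B$.

(2) If $l\geq2$, the sequence
$$\bigoplus_{i<i'}\bar B_{n-2\delta}\to\bigoplus_i\bar B_{n-\delta}\to\bar B_n\to0$$
from the Koszul complex of $c_1,\dots,c_r$ is exact.
\end{lem}

\begin{proof}
Let $U(n,k)=R(\CL)_n^*$ be the space of polynomials of degree $n$ and level at most $k$. We prove the dual statements for these spaces and then take $\h$-invariants. All spaces involved vanish when $n-\tau k$ is large. So we may fix both $n-\tau k$ and the residue of $k$ modulo $m$. Write $k=k_0+am$ and $n=n_0+a\deg\Phi$.

Given $j'\geq0$, choose $k_0\geq j'/(\tau-\tau')$. We claim that
\begin{equation}\label{stable}
U(n'+a\deg\Phi,\,k_0+am)=\Phi^aU(n',k_0)\qquad(n'\geq\tau k_0-j',\ a\geq0).
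\end{equation}
Indeed, write a nonzero element of the left side as $\Phi^b\psi$ with $\Phi\nmid\psi$, and put $k'=k_0+(a-b)m$. Then $\lev\psi\leq k'$ and $\tau k'-j'\leq\deg\psi\leq\tau'k'$. So $k'\leq k_0$, that is, $b\geq a$.

Take $j'$ large enough to cover all the degrees in the lemma. By \eqref{stable}, our spaces are then identified with finite dimensional spaces that do not depend on $a$. Under this identification, the Leibniz rule shows that $a^{-\deg c}c(\partial)$ converges to multiplication by $\hat c\,\Phi^{-\deg c}$ as $a\to\infty$. The limit is injective, so $c(\partial)$ is injective for large $a$. This proves (1), and also exactness on the right in (2).

By semicontinuity of rank, it remains to prove that the limit of the dual complex is exact in the middle. Let $\psi_1,\dots,\psi_r\in U(n_0-\delta,k_0)$ satisfy $\hat c_i\psi_{i'}=\hat c_{i'}\psi_i$. The rational function $\psi=\Phi^\delta\psi_i/\hat c_i$ is independent of $i$. By Lemma \ref{coprime}, $\Phi^b\psi$ is a polynomial for some $b\geq0$. Its degree is $n_0+b\deg\Phi$. Since $\lev\hat c_i=\delta m$, its level is at most $k_0+bm$. Now \eqref{stable} gives $\psi\in U(n_0,k_0)$, and $\psi_i=\hat c_i\Phi^{-\delta}\psi$ for all $i$, as required.
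\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Surjectivity follows from Lemma \ref{lower} and Lemma \ref{top}(1) with $c=c_0$. For $l=1$, injectivity is part of Theorem \ref{known}(3). Let $l\geq2$. By Lemma \ref{kernel}, it suffices to show that $\bar\pi^e$ is injective in weights $n\geq\tau k-j$ for $1\leq e\leq e_0$.

Put $T=E^e\otimes_B\bar B$ and $T'=\bar B\otimes\C[\h]_e$, and let $\lambda_i:T'\to T$ be induced by $\lambda_i^e$. Then
$$c_{i'}\lambda_i=\lambda_i\bar\pi^e\lambda_{i'}=c_i\lambda_{i'} .$$
By Lemma \ref{top}(2), applied with $j+e$ in place of $j$, the rule $\sum c_iu_i\mapsto\sum\lambda_iu_i$ therefore defines a linear map $\lambda:T'_n\to T_n$ for large $k$.

The module $T$ is generated in weights bounded independently of $k$. So Lemma \ref{top}(1) gives $T_n=c_1T_{n-\delta}$ for large $k$. For $u\in T_{n-\delta}$ we have
$$\lambda\bar\pi^e(c_1u)=\lambda_1\bar\pi^eu=c_1u .$$
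Hence $\bar\pi^e$ is injective on $T_n$. The last assertion of the theorem follows from Corollary \ref{affine} on taking $j=9\tau$.
\end{proof}

\end{document}
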